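\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Existence and Uniqueness of the Monopole of the Massive SU(2) Yang-Mills-Higgs Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regular monopole of the Euclidean SU(2) Yang-Mills-Higgs theory with a Chern-Simons term was predicted by Pisarski, and Teh, Wong and Koh computed its profile for sample couplings. We prove that, within Pisarski's ansatz, the monopole exists and is unique for every Chern-Simons parameter $\xi>0$ and every Higgs self-coupling $\lambda>0$. Its profiles are strictly monotone in the radius and in both couplings. At $\lambda=0$, where numerical monopoles have also been reported, we prove that there are none. The nontrivial regular solutions form instead a one-parameter family in which the Higgs field grows like $\xi\log r$. We also construct a smooth monopole-antimonopole solution on the three-sphere, whose action grows with the distance between the poles at the rate of Pisarski's string tension.
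\end{abstract}

\section{Introduction}

In three dimensions a Chern-Simons (CS) term gives the gauge field a mass \cite{DJT}. It also changes the role of the 't Hooft-Polyakov monopole \cite{tHP}, which is an instanton of the Yang-Mills-Higgs (YMH) theory in this dimension. The Euclidean action becomes complex, and the monopole no longer solves the field equations with finite action \cite{DV,Pis,AHPS,JP}. Pisarski \cite{Pis} reduced the spherically symmetric equations to two real ordinary differential equations. From their behavior at small and large distances he argued that they have a regular solution, whose action diverges linearly with the size of space-time. He read the coefficient as the tension of a string that binds a monopole to an antimonopole.

Tekin, Saririan and Hosotani \cite{TSH} later found complex monopoles of finite action numerically. These extremize a gauge-fixed action and do not satisfy the Gauss law, so they solve a different problem. Pisarski's equations were integrated numerically by Teh, Wong and Koh \cite{TWK}, for five values of the CS parameter and four values of the Higgs self-coupling, including zero. They read off from their graphs how the profiles depend on the couplings, and they proposed the search for a monopole-antimonopole solution. Without the CS term, existence proofs are known by minimization \cite{TFS} and by shooting \cite{MW}. With it, we know of no earlier proof of existence or uniqueness for any value of the couplings.

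Here we solve Pisarski's boundary value problem for all couplings. The main step is a pointwise inequality between the gauge and Higgs profiles (Lemma \ref{key}). It turns the dilations of a solution into sub- and supersolutions. Uniqueness then follows by a sweeping argument, a classical use of the maximum principle related to the sliding method \cite{BN}.

Section 2 fixes the theory, and section 3 gives the ansatz and the local analysis. Section 4 treats positive Higgs self-coupling and section 5 treats zero self-coupling. The pair on the three-sphere is constructed in section 6, and section 7 contains some remarks.

\section{The SU(2) Yang-Mills-Higgs Theory with the Chern-Simons Term}

We use the Euclidean action
\begin{align}
S=\frac1{g^2}\int d^3x\,\Big\{&\frac14F^a_{\mu\nu}F^a_{\mu\nu}+\frac12D_\mu\Phi^aD_\mu\Phi^a+\frac\lambda4(\Phi^a\Phi^a-\zeta^2)^2\nonumber\\
&+\frac{i\xi}{2}\epsilon^{\mu\nu\alpha}\Big(A^a_\mu\partial_\nu A^a_\alpha+\frac13\epsilon^{abc}A^a_\mu A^b_\nu A^c_\alpha\Big)\Big\},
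\end{align}
where $D_\mu\Phi^a=\partial_\mu\Phi^a+\epsilon^{abc}A^b_\mu\Phi^c$ and $F^a_{\mu\nu}=\partial_\mu A^a_\nu-\partial_\nu A^a_\mu+\epsilon^{abc}A^b_\mu A^c_\nu$. The sign of $\xi$ is a choice of orientation, and we take $\xi>0$. The quantum theory requires $n=4\pi\xi/g^2$ to be an integer \cite{DJT}, but we shall not need this.

When $\lambda>0$ we choose the unit of mass so that $\zeta=1$. We write
\begin{equation}
\kappa=\frac{\xi^2}4,\qquad \tau_\infty=\Big(\frac{\kappa}{1+\kappa}\Big)^{1/4},\qquad
\sigma_0=2\sqrt{\kappa(1+\kappa)}-2\kappa .
\end{equation}
Pisarski's string tension is $\sigma=4\pi\sigma_0/g^2$. Below, a prime is $d/dr$, a dot is $d/dt$ with $t=\log r$, and $K$ is a constant that may change from line to line.

\section{The Magnetic One-Monopole Ansatz}

In Pisarski's gauge the spherically symmetric fields are
\begin{equation}
A^a_\mu=\frac{1-\tau(r)}{r}\,\epsilon_{a\mu\nu}\hat x_\nu+A(r)\,\hat x_a\hat x_\mu,\qquad \Phi^a=\Phi(r)\,\hat x_a ,
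\label{ansatz}
\end{equation}
with $\tau$ and $\Phi$ real. The Gauss law reads
\begin{equation}
A\tau^2=\frac{i\xi}2(1-\tau^2),
\label{gauss}
\end{equation}
so $\tau$ cannot vanish. Eliminating $A$ gives $S=(4\pi/g^2)\int L\,dr$, with
\begin{equation}
L=\tau'^2+\frac{(1-\tau^2)^2}{2r^2}+\frac{r^2}2\Phi'^2+\frac\lambda4r^2(1-\Phi^2)^2+\Phi^2\tau^2+\kappa\frac{(1-\tau^2)^2}{\tau^2}.
\label{L}
\end{equation}
The full field equations reduce to Eq.~(\ref{gauss}) and the Euler-Lagrange equations of $L$ \cite{Pis,TWK}, which we write as
\begin{align}
\tau''&=\tau\Big(\frac{\tau^2-1}{r^2}+W\Big), & W&=\Phi^2-\kappa(\tau^{-4}-1),\label{et}\\
(r^2\Phi')'&=h\Phi, & h&=2\tau^2-m,\quad m=\lambda r^2(1-\Phi^2).\label{ep}
\end{align}

A \emph{regular solution} is a solution on $(0,\infty)$ with $\tau>0$, such that $\tau\to1$ and $\Phi$ stays bounded as $r\to0$. For $\lambda>0$, a \emph{monopole} is a regular solution with $\Phi\to1$ as $r\to\infty$. We assume nothing about monotonicity, the sign of $\Phi$, or the limit of $\tau$ at infinity.

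Put $\tau=1-r^2B$ and $\Phi=rC$, and let $\Delta=\partial_r^2+4r^{-1}\partial_r$ be the radial Laplacian of $\mathbb R^5$. The equations become
\begin{equation}
\begin{split}
\Delta B&=-3B^2+r^2B^3-\tau C^2+\kappa\tau^{-3}(1+\tau)(1+\tau^2)B,\\
\Delta C&=-\big[2(1+\tau)B+\lambda(1-r^2C^2)\big]C .
\end{split}
\label{BC}
\end{equation}

\begin{lemma}\label{origin}
A regular solution has $\tau\le1$, and $B,C$ are smooth radial functions on $\mathbb R^5$. Either $(\tau,\Phi)\equiv(1,0)$, or $C(0)\ne0$ and $B>0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
If $\tau>1$ somewhere, there is a point where $\tau>1$ and $\tau'>0$. From there on $\tau$ is convex and increasing, and $\ddot\tau\ge\tau(\tau^2-1)$. This forces blow-up at finite $t$. Hence $\tau\le1$.

The function $w=1-\tau$ satisfies $w''=\tau(1+\tau)w/r^2+O(1)$ near zero. Comparison with $Kr^{3/2}$ gives $w=O(r^{3/2})$. Since $h\to2$, comparison of $\pm\Phi$ with $Kr^{3/4}+\varepsilon r^{-1}$, followed by $\varepsilon\to0$, gives $\Phi=O(r^{3/4})$. Thus $B=O(r^{-1/2})$ and $C=O(r^{-1/4})$, and the right sides of (\ref{BC}) are $O(r^{-1})$. We integrate once. The bounds on $B$ and $C$ exclude the homogeneous solution $r^{-3}$, so $B'$ and $C'$ are bounded. Then $B,C$ solve (\ref{BC}) weakly across the origin, and are smooth by elliptic regularity.

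The second equation is linear and homogeneous in $C$ once its bracket is regarded as given. So $C(0)=0$ implies $C\equiv0$. In that case $\tau$ is concave with $0<\tau\le1=\tau(0)$, so $\tau\equiv1$. Otherwise $B\not\equiv0$ by the first equation. As $B\ge0$ and $\Delta B\le KB$ locally, the strong maximum principle gives $B>0$.
\end{proof}

In particular the fields (\ref{ansatz}), (\ref{gauss}) are smooth on $\mathbb R^3$. Inserting the Taylor series in (\ref{BC}) gives
\begin{equation}
\begin{split}
&\tau=1-br^2+dr^4+O(r^6),\qquad \Phi=cr+er^3+O(r^5),\\
&10d=3b^2+c^2-4\kappa b,\qquad 10e=-(4b+\lambda)c .
\end{split}
\label{taylor}
\end{equation}
At infinity we use the following estimate.

\begin{lemma}\label{decay}
Suppose that $u$ grows at most polynomially and that $u''+au'-pu=O(r^{-j})$, where $j>0$, $a=O(1/r)$, and $p\ge p_0>0$ for large $r$. Then $u=O(r^{-j})$.
\end{lemma}

\begin{proof}
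Compare $\pm u$ with $Kr^{-j}+\varepsilon e^{\sqrt{p_0}\,r/2}$ on a half-line and let $\varepsilon\to0$.
\end{proof}

\section{The One-Monopole Solutions}

\begin{theorem}\label{main}
For every $\xi>0$ and $\lambda>0$ there is exactly one monopole. It has the following properties.
\begin{enumerate}
\item[(i)] For $r>0$ we have $\tau'<0<\Phi'$ and $\tau>(1+4\Phi^2/\xi^2)^{-1/4}$.
\item[(ii)] As $r\to\infty$,
\begin{equation}
\Phi=1-\frac\alpha{r^2}+O(r^{-4}),\qquad \tau=\tau_\infty+\frac\beta{r^2}+O(r^{-4}),
\label{inf}
\end{equation}
with $\alpha=\tau_\infty^2/\lambda$ and $\beta=\tau_\infty(1-\tau_\infty^2+2\alpha)/(4+\xi^2)$.
\item[(iii)] At each $r>0$, $\Phi$ is strictly increasing in $\lambda$ and strictly decreasing in $\xi$. The opposite holds for $\tau$.
\item[(iv)] It minimizes $I=\int_0^\infty(L-\sigma_0)\,dr$. With $M=\min I$, its action in a ball of radius $R$ is $\sigma R+4\pi M/g^2+O(1/R)$.
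\end{enumerate}
\end{theorem}

\subsection{Properties of an arbitrary monopole}

\begin{lemma}\label{apriori}
Every monopole satisfies $0<\Phi<1$ and $\tau_\infty<\tau<1$ for $r>0$. It obeys (\ref{inf}), and the derivatives of the remainders there are also $O(r^{-4})$.
\end{lemma}

\begin{proof}
Equation (\ref{ep}) excludes a local maximum with $\Phi\ge1$, so $\Phi<1$. To exclude zeros, let $E=\frac12\Phi'^2-\frac\lambda4(1-\Phi^2)^2$. Then
\[
E'=-\frac{2\Phi'^2}r+\frac{2\tau^2\Phi\Phi'}{r^2},\qquad
\Big(E+\frac{\Phi^2}{r^2}\Big)'=-\frac2r\Big[\Phi'^2-(1+\tau^2)\frac{\Phi\Phi'}{r}+\frac{\Phi^2}{r^2}\Big].
\]
The bracket is nonnegative because $\tau\le1$. Also $E+\Phi^2/r^2\to0$ along a sequence $r\to\infty$ on which $\Phi'\to0$. Hence $E+\Phi^2/r^2\ge0$ everywhere.

Suppose $\Phi(r_0)=0$ with $r_0>0$, so that $E(r_0)\ge0$. The zero is simple, and by Rolle's theorem there is a last critical point $r_1$ of $\Phi$ in $(0,r_0)$. On $(r_1,r_0)$ we have $\Phi\Phi'<0$ and so $E'<0$. This gives $E(r_0)<E(r_1)\le0$, a contradiction. Thus $\Phi>0$.

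The differences $\delta=1-\Phi$ and $u=\tau-\tau_\infty$ obey
\[
\delta''+\frac2r\delta'-\lambda\Phi(1+\Phi)\delta=-\frac{2\tau^2\Phi}{r^2},\qquad
u''-pu=-\tau\Big(\frac{1-\tau^2}{r^2}+1-\Phi^2\Big),
\]
where $p\ge1+\kappa$ is the difference quotient of $(1+\kappa)\tau-\kappa\tau^{-3}$ between $\tau$ and $\tau_\infty$. Lemma \ref{decay} gives first $\delta=O(r^{-2})$ and then $u=O(r^{-2})$. It follows that $p=4+\xi^2+O(r^{-2})$. Applying the lemma again to $\delta-\alpha/r^2$ and $u-\beta/r^2$ gives (\ref{inf}). The equations then bound the second derivatives of $r(\delta-\alpha/r^2)$ and $u-\beta/r^2$, and interpolation bounds the first derivatives.

Finally, if $\tau\le\tau_\infty$ somewhere, then $\tau$ has an interior minimum at which $W\le\Phi^2-1<0$. There $\tau''<0$, which is impossible.
\end{proof}

\subsection{Existence of a monotone monopole}

Completing a square in (\ref{L}) gives
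\begin{equation}
\begin{split}
L-\sigma_0={}&\tau'^2+\frac{(1-\tau^2)^2}{2r^2}+\frac{r^2}2\Phi'^2+\frac\lambda4r^2(1-\Phi^2)^2\\
&+\Big(\sqrt{1+\kappa}\,\tau-\frac{\sqrt\kappa}\tau\Big)^2-(1-\Phi^2)\tau^2 .
\end{split}
\label{square}
\end{equation}
Replacing $(\tau,\Phi)$ by $(\min(\tau,1),\min(|\Phi|,1))$ does not increase $L$. We therefore minimize $I$ over locally $H^1$ pairs with $0<\tau\le1$ and $0\le\Phi\le1$. For these,
\begin{equation}
(1-\Phi^2)\tau^2\le\frac\lambda8r^2(1-\Phi^2)^2+\omega(r),\qquad \omega=\min\Big(1,\frac2{\lambda r^2}\Big).
\label{omega}
\end{equation}
Since $\omega$ is integrable, $I$ is bounded below and controls the integral of each nonnegative term of (\ref{square}). It is finite for a smooth pair equal to $(1,0)$ near zero and to $(\tau_\infty,1)$ near infinity.

A minimizing sequence has a subsequence converging uniformly, and weakly in $H^1$, on compact subintervals of $(0,\infty)$. By Fatou's lemma $\tau^{-2}$ is locally integrable in the limit. So $\tau>0$, because a zero at $r_0$ would imply $\tau^2\le K|r-r_0|$. Lower semicontinuity, applied to the nonnegative integrand $L-\sigma_0+\omega$, shows that the limit is a minimizer. Finiteness of the first two terms of (\ref{square}) gives $\tau(0)=1$, and finiteness of the next two gives $\Phi(\infty)=1$.

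By the truncation above, the minimizer is minimal under all small compactly supported variations. It is therefore a monopole, and its second variation is nonnegative:
\[
Q(\eta,\psi)=\int_0^\infty\Big[\eta'^2+P_1\eta^2+4\tau\Phi\eta\psi+\frac{r^2}2\psi'^2+P_2\psi^2\Big]dr\ge0,
\]
where
\[
P_1=\frac{3\tau^2-1}{r^2}+\Phi^2+\kappa(1+3\tau^{-4}),\qquad P_2=\tau^2+\frac\lambda2r^2(3\Phi^2-1).
\]

We deduce monotonicity from $Q\ge0$, a device familiar for Ginzburg-Landau vortices (see for example \cite{AG}). Differentiating (\ref{et}) and (\ref{ep}) shows that $p=\tau'$ and $q=\Phi'$ satisfy
\begin{equation}
\begin{split}
-p''+P_1p+2\tau\Phi q&=-2\tau(1-\tau^2)/r^3,\\
-\tfrac12(r^2q')'+(P_2+1)q+2\tau\Phi p&=2\tau^2\Phi/r .
\end{split}
\label{pq}
\end{equation}
By Lemmas \ref{origin} and \ref{apriori}, $\eta=\max(p,0)$ and $\psi=\min(q,0)$ have compact support in $(0,\infty)$. Multiply the first equation by $\eta$ and the second by $\psi$, add, and integrate. Since $q\eta+p\psi\ge2\eta\psi$, we find
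\[
Q(\eta,\psi)\le-\int_0^\infty\Big[\frac{2\tau(1-\tau^2)}{r^3}\eta+\frac{2\tau^2\Phi}r|\psi|\Big]dr .
\]
Hence $\eta=\psi=0$, that is, $p\le0\le q$. An interior zero of $p$ or $q$ would be an extremum at which (\ref{pq}) fails. So $\tau'<0<\Phi'$.

\subsection{An inequality between the two profiles}

The next lemma also covers $\lambda=0$.

\begin{lemma}\label{key}
Let a regular solution have $\Phi'>0$, and $\Phi<1$ if $\lambda>0$. Suppose that $k=\Phi^2/(\tau^{-4}-1)$ tends to $\kappa$ as $r\to\infty$. Then $W>0$ for all $r>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{origin}, $k$ is positive and continuous on $[0,\infty)$, with $k(0)=c^2/4b$. We must show that $k>\kappa$. If not, $k$ attains its minimum $\kappa_1\le\kappa$ at some $r_1\ge0$.

\emph{Step 1: $r_1\ne0$.} From (\ref{taylor}),
\[
k=\frac{c^2}{4b}\Big[1+\Big(\frac{2e}c-\frac{10b^2-4d}{4b}\Big)r^2+O(r^4)\Big].
\]
If $k(0)\le\kappa$, then $10d\le3b^2$. Also $e<0$. So the coefficient of $r^2$ is negative, and $0$ is not a minimum.

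A subscript $1$ on a function now denotes its value at $r_1>0$. Put $z=(1+\Phi^2/\kappa_1)^{-1/4}$. Then $\tau\ge z$, with equality at $r_1$. As $z$ decreases and $z^2\Phi$ increases with $\Phi$,
\begin{equation}
\tau\ge\tau_1\ \text{ for } r\le r_1,\qquad \tau^2\Phi\ge\tau_1^2\Phi_1\ \text{ for } r\ge r_1 .
\label{sides}
\end{equation}
Let $y=r\Phi'/\Phi$. Equation (\ref{BC}) gives $\Delta C\le0$ and so $C'\le0$. Therefore
\begin{equation}
0<y\le1=y(0),\qquad \dot y=h-y-y^2,\qquad r^2\Phi''/\Phi=h-2y .
\label{ricc}
\end{equation}
Steps 2 and 3 show that $h_1\le2y_1$. Suppose instead that $h_1>2y_1$.

\emph{Step 2: $h\ge h_1$ on $(0,r_1]$.} For $\lambda=0$ this is immediate from (\ref{sides}). For $\lambda>0$ we have $m>0$, and (\ref{ep}) gives
\[
\dot m=2\lambda r^2(1-\Phi^2-\Phi^2y),\qquad \ddot m=3\dot m-2m-2\lambda r^2\Phi^2(y^2+h).
\]
In particular,
\begin{equation}
\dot m\le0\ \text{ and }\ h\ge0\quad\Longrightarrow\quad\ddot m<0 .
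\label{concave}
\end{equation}

Assume first that $\dot m\le0$ at $r_1$. Then $1-\Phi_1\le1-\Phi_1^2\le y_1$. At any $r\ge r_1$ where $m\le m_1$, the bounds (\ref{sides}) and $\Phi<1$ give
\[
h\ge2\tau_1^2\Phi_1-m_1=h_1-2\tau_1^2(1-\Phi_1)\ge h_1-2y_1>0 .
\]
By (\ref{concave}), $m$ is then strictly concave and decreasing in $t$ for all $r>r_1$. It must become negative, which is impossible. So $\dot m>0$ at $r_1$.

If $\dot m$ had a zero in $(0,r_1)$, then at the last one we would have $\ddot m\ge0$ and $m<m_1$. By (\ref{sides}) we would also have $h>h_1>0$ there, contradicting (\ref{concave}). Hence $m$ increases on $(0,r_1]$, and (\ref{sides}) gives $h\ge h_1$.

\emph{Step 3.} Since $2y_1<h_1<2$, we have $y_1<1$. At the first radius where $y=y_1$ we must have $\dot y\le0$. This radius is at most $r_1$, so Step 2 gives
\[
\dot y\ge h_1-y_1-y_1^2>y_1(1-y_1)>0
\]
there. This contradiction proves $h_1\le2y_1$.

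\emph{Step 4.} With $\chi=1-z^4$, direct differentiation gives
\begin{equation}
\frac{rz'}z=-\frac{\chi y}2,\qquad \frac{r^2z''}{z}=-\frac\chi2\,(y^2+h-2y)+\frac54\chi^2y^2 .
\label{zz}
\end{equation}
At $r_1$ we have $y\le1$ and $h\le2y$, so
\[
r^2z''/z\ge-\tfrac12(1-z^2)(1+z^2)>-(1-z^2).
\]
But $\tau-z$ has a minimum, equal to zero, at $r_1$, and $W_1\le0$. So (\ref{et}) gives $r^2z''/z\le r^2\tau''/\tau\le-(1-z^2)$ there. This is a contradiction.
\end{proof}

\subsection{Uniqueness and dependence on the couplings}

Consider pairs $U=(\tau,\Phi)$ with $\tau>0$, for which $B,C$ are smooth and positive on $\mathbb R^5$. Write $U_1\preceq U_2$ if $\tau_1\ge\tau_2$ and $\Phi_1\le\Phi_2$. Equivalently, $B_1\le B_2$ and $C_1\le C_2$. Call a pair \emph{lower} if it satisfies (\ref{et}) with $\le$ and (\ref{ep}) with $\ge$. Call it \emph{upper} if it satisfies the reverse inequalities.

Suppose $U_1\preceq U_2$, with $U_1$ lower and $U_2$ upper. By (\ref{BC}), the differences $D_B=B_2-B_1$ and $D_C=C_2-C_1$ satisfy, on each ball,
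\[
\Delta D_B\le KD_B-\tau_1(C_1+C_2)D_C,\qquad \Delta D_C\le KD_C-2(\tau_1+\tau_2)C_1D_B .
\]
By the strong maximum principle each difference is positive or vanishes identically. If one vanishes identically, so does the other. Thus
\begin{equation}
U_1=U_2,\quad\text{or}\quad B_1<B_2\ \text{ and }\ C_1<C_2\ \text{ on }[0,\infty).
\label{strong}
\end{equation}

Let $V^s(r)=V(sr)$. If $V$ is a solution, then $V^s$ solves (\ref{et}) and (\ref{ep}) with $W$ and $m$ multiplied by $s^2$. So \emph{if $V$ has $W>0$ and $m\ge0$, then $V^s$ is lower for $s\le1$ and upper for $s\ge1$.} This is the purpose of Lemma \ref{key}.

\begin{lemma}\label{sweep}
Let $U$ be a regular solution with $\Phi>0$, and let $V$ be a pair with $\tau'<0<\Phi'$.
\begin{enumerate}
\item[(a)] Suppose that for each $s<1$ the pair $V^s$ is lower and $V^s\preceq U$ near infinity. Then $V\preceq U$.
\item[(b)] Suppose that for each $s>1$ the pair $V^s$ is upper and $U\preceq V^s$ near infinity. Suppose also that $U\preceq V^s$ everywhere for some $s>1$. Then $U\preceq V$.
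\end{enumerate}
\end{lemma}

\begin{proof}
The family $V^s$ is strictly increasing in $s$ at every $r>0$. Its functions $B,C$ are $s^2B_V(sr)$ and $sC_V(sr)$. On bounded intervals these are uniformly continuous in $s$ and tend to zero with $s$.

(a) Choose $R_0$ with $V^{1/2}\preceq U$ on $[R_0,\infty)$. For small $s$ we then have $V^s\preceq U$ both on $[R_0,\infty)$ and on $[0,R_0]$. Let $s_*$ be the supremum of the $s<1$ with $V^s\preceq U$, so that $V^{s_*}\preceq U$.

Suppose $s_*<1$. Fix $s_1\in(s_*,1)$ and $R_1$ with $V^{s_1}\preceq U$ on $[R_1,\infty)$. Then $V^{s_*}\ne U$, so the strict alternative of (\ref{strong}) holds. For $s$ slightly above $s_*$ we get $V^s\preceq U$ on $[0,R_1]$ by continuity, and on $[R_1,\infty)$ because $s<s_1$. This contradicts the definition of $s_*$.

(b) Apply the preceding paragraph, with the order reversed, to the infimum of the $s>1$ with $U\preceq V^s$.
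\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be the minimizer of section 4.2. It satisfies the hypotheses of Lemma \ref{key}, so it has $W>0$, and (i) holds for it. Let $U$ be any monopole. By Lemma \ref{apriori}, $U$ and $V$ obey (\ref{inf}) with the same positive $\alpha$ and $\beta$. Hence, near infinity, $V^s\preceq U$ for $s<1$ and $U\preceq V^s$ for $s>1$. Lemma \ref{sweep}(a) gives $V\preceq U$.

Choose $s_0>1$ with $s_0^2B_V(0)>B_U(0)$ and $s_0C_V(0)>C_U(0)$. Then $U\preceq V^s$ outside a fixed interval $[\varepsilon,R_0]$ for all $s\ge s_0$. On this interval $V^s\to(\tau_\infty,1)$ uniformly as $s\to\infty$, while $\tau_U>\tau_\infty$ and $\Phi_U<1$. So $U\preceq V^s$ everywhere for large $s$, and Lemma \ref{sweep}(b) gives $U\preceq V$. Thus $U=V$.

Part (ii) is in Lemma \ref{apriori}. Together with (\ref{square}), that lemma gives $L-\sigma_0=O(r^{-2})$, and (iv) follows.

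For (iii), let $U$ be the monopole at $(\xi,\lambda)$, and let $V$ be the monopole at a different point $(\tilde\xi,\tilde\lambda)$ with $\tilde\xi\ge\xi$ and $\tilde\lambda\le\lambda$. Raising $\kappa$ lowers $W$, and lowering $\lambda$ lowers $m$. So for $s\le1$ the pair $V^s$ is lower for the equations of $U$. We have $\tilde\alpha>\alpha$. Moreover either $\tilde\tau_\infty>\tau_\infty$, or these are equal and $\tilde\beta>\beta$. Hence $V^s\preceq U$ near infinity and $V\ne U$. Lemma \ref{sweep}(a) and (\ref{strong}) give the strict inequalities.
\end{proof}

\section{The Solutions with Vanishing Higgs Potential}

At $\lambda=0$ the parameter $\zeta$ drops out of the equations and enters only as the boundary value of $\Phi$. For $\xi>0$, no nonzero boundary value can be attained.

\begin{theorem}\label{zero}
Let $\lambda=0$ and $\xi>0$. The only regular solution with bounded $\Phi$ is $(\tau,\Phi)\equiv(1,0)$. For each $c>0$ there is exactly one regular solution with $\Phi'(0)=c$. These and their images under $\Phi\to-\Phi$ are all the other regular solutions. For $c>0$ they satisfy part (i) of Theorem \ref{main}, and as $r\to\infty$,
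\begin{equation}
\Phi=\xi\log\frac r\ell+O\Big(\frac1{\log r}\Big),\qquad \tau^2\sim\frac1{2\log r},
\label{log}
\end{equation}
where $\ell>0$ is a strictly decreasing function of $c$. The action in a ball of radius $R$ is asymptotic to $(4\pi\xi^2/g^2)R\log R$.
\end{theorem}

\begin{proof}
\emph{Behavior at infinity.} By Lemma \ref{origin} we may assume $c>0$. Equation (\ref{ep}) gives $\Phi>0$ and $\Phi'>0$. Since $\Delta C\le0$, we also have $y\le1$ and $\Phi\le cr$.

Put $z=(1+\Phi^2/\kappa)^{-1/4}$ and $f=\tau/z$, so that $f=O(\sqrt r)$. The identities (\ref{zz}) give $z'/z=O(1/r)$ and $z''/z=O(r^{-2})$. Equation (\ref{et}) becomes
\[
f''+\frac{2z'}zf'=\kappa z^{-4}(f-f^{-3})+O(r^{-2})f .
\]
The difference quotient of $f-f^{-3}$ is at least $1$. So Lemma \ref{decay} applies to $f-1$ and yields
\begin{equation}
\tau=(1+\Phi^2/\kappa)^{-1/4}\big(1+O(r^{-2})\big).
\label{slave}
\end{equation}
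Equation (\ref{ep}) now reads
\[
\ddot\Phi+\dot\Phi=\frac{\xi\Phi}{\sqrt{\kappa+\Phi^2}}\big(1+O(e^{-2t})\big).
\]
For large $t$ the right side exceeds a positive constant, so $\Phi$ grows at least linearly in $t$. In particular $\Phi$ is unbounded. The right side is then $\xi+O(t^{-2})$. Two integrations give $\Phi=\xi t+\mathrm{const}+O(1/t)$, and (\ref{log}) follows.

The equations also show that $\dot\Phi$ and $\tau'$ are bounded at infinity. So (\ref{slave}) gives $L=\xi\Phi+O(1)$, which proves the statement on the action.

\emph{Monotonicity.} The function $v=\tau'/\tau$ is negative near zero and obeys
\[
\tau^{-2}(\tau^2v')'=\Big(\frac{2\tau^2}{r^2}+\frac{4\kappa}{\tau^4}\Big)v+\frac{2(1-\tau^2)}{r^3}+2\Phi\Phi' .
\]
The right side is positive wherever $v\ge0$. After a first zero, $v$ would increase forever and $\tau$ would be unbounded. Hence $\tau'<0$. By (\ref{slave}) we have $k\to\kappa$, so Lemma \ref{key} gives $W>0$.

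\emph{Uniqueness.} Let $U_1,U_2$ be solutions with $c_1,c_2>0$ and $\ell_1\ge\ell_2$. For $s<1$, the difference $\Phi_2(r)-\Phi_1(sr)$ tends to a positive constant. By (\ref{slave}), $\tau_1(sr)/\tau_2(r)\ge1+\varepsilon/\log r$ for some $\varepsilon>0$ and large $r$. Lemma \ref{sweep}(a) gives $U_1\preceq U_2$. By (\ref{strong}), either $U_1=U_2$ or $c_1<c_2$. If $\ell_1=\ell_2$, the reverse order holds too, and $U_1=U_2$. So $c$ determines the solution, and $\ell$ is strictly decreasing in $c$.

\emph{Existence.} Fix $c>0$, and solve (\ref{BC}) with $B(0)=b\in\mathbb R$ and $C(0)=c$ on the maximal interval where $\tau>0$. Local existence and continuous dependence on the data and on $\kappa$ follow from the Volterra form of $\Delta u=F$,
\[
u(r)=u(0)+\frac13\int_0^r x\Big(1-\frac{x^3}{r^3}\Big)F(x)\,dx .
\]
As long as $\tau\le1$ we have $0<\Phi\le cr$. Once $\tau$ exceeds $1$, it stays above $1$. Define
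\begin{align*}
\gamma(r)&=\big[\kappa/(2+\kappa+c^2(r+1)^2)\big]^{1/3},\\
\mathcal P&=\{b:\ \tau>1\text{ somewhere}\},\\
\mathcal N&=\{b:\ \tau(r_1)<\gamma(r_1)\text{ and }\tau'(r_1)<0\text{ for some }r_1\}.
\end{align*}
Both sets are open, and $\mathcal P$ contains all $b<0$. If $b\in\mathcal N$, then (\ref{et}) gives $\tau''\le-2$ on $[r_1,r_1+1]$ for as long as the solution exists. So $\tau$ decreases to zero within that interval, and $b\notin\mathcal P$.

To see that $\mathcal N$ is nonempty, set $r=x/\sqrt b$ and divide $\Phi$ by $\sqrt b$. This changes $(b,c,\kappa)$ into $(1,c/b,\kappa/b)$. As $b\to\infty$, $\tau$ converges to the solution of $x^2\tau_{xx}=\tau(\tau^2-1)$ with $\tau=1-x^2+\cdots$, in $C^1$ on compact intervals where the latter is positive. That solution is concave and decreasing until it vanishes. It therefore takes a value in $(0,\gamma(1))$ with negative slope, and $\mathcal N$ contains all large $b$.

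Since $\mathbb R$ is connected, some $b$ lies in neither set. Its solution has $\tau\le1$ and $\Phi\le cr$. If its interval of existence were finite, then $\liminf\tau=0$ at the endpoint, which would put $b$ in $\mathcal N$. So it is a regular solution.
\end{proof}

\section{The Monopole-Antimonopole Pair on the Three-Sphere}

On a sphere of radius $R$ the metric is $dr^2+\rho^2d\Omega^2$, with $\rho=R\sin(r/R)$ and $0<r<\pi R$. We keep the one-form $A^a_\mu dx^\mu$ and the Higgs field of (\ref{ansatz}). The CS term does not involve the metric. So (\ref{gauss}) is unchanged, and $L$ becomes the function $L_\rho$ obtained by replacing $r^2$ with $\rho^2$ in (\ref{L}).

\begin{theorem}\label{pair}
Let $\xi>0$ and $\lambda R^2>3$. The field equations on the sphere have a smooth solution of this form whose Higgs field vanishes only at the two poles, with indices $+1$ and $-1$. As $R\to\infty$ with the couplings fixed, its profiles, measured from either pole, converge locally uniformly on $(0,\infty)$ to the monopole of Theorem \ref{main}. Its action is
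\begin{equation}
S=\sigma\pi R+\frac{8\pi M}{g^2}+o(1).
\end{equation}
\end{theorem}

\begin{proof}
Minimize $I_R=\int_0^{\pi R/2}(L_\rho-\sigma_0)\,dr$ as in section 4.2, with no condition at the equator. Call the minimum $M_R$. A minimizer satisfies $\tau'=\Phi'=0$ at the equator, so its even reflection solves the equations on $(0,\pi R)$. The action of this solution is $\sigma\pi R+8\pi M_R/g^2$.

Near a pole put $\tau=1-\rho^2B$ and $\Phi=\rho C$. We obtain (\ref{BC}) with $\rho$ in place of $r$, with the Laplacian of the five-sphere, and with the extra terms $4B/R^2$ and $3C/R^2$ on the right. The local argument of Lemma \ref{origin} applies with powers of $\rho$ as barriers. So the fields are smooth at both poles.

Among pairs with $\Phi\equiv0$, the minimum is at $\tau\equiv1$. Passing from $(1,0)$ to $(1,\varepsilon\rho)$ changes $I_R$ by
\[
\frac{\varepsilon^2}2\Big(\frac3{R^2}-\lambda\Big)\int_0^{\pi R/2}\rho^4dr+O(\varepsilon^4),
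\]
which is negative for small $\varepsilon$. Hence $\Phi\not\equiv0$. Since $\Phi\ge0$, uniqueness for the linear equation of $\Phi$ gives $\Phi>0$ between the poles and $C>0$ at the poles. The normal coordinates $r\hat x$ and $(\pi R-r)\hat x$ have opposite orientations, so the indices are $+1$ and $-1$.

On the hemisphere, $2r/\pi\le\rho\le r$ and $\rho^{-2}-r^{-2}\le K/R^2$. Using the monopole as a trial pair therefore gives $M_R\le M+O(1/R)$.

For the lower bound, (\ref{square}) and (\ref{omega}) hold with $\rho$ in place of $r$, and $\omega(\rho)\le\pi^2\omega(r)/4$. The integrand $L_\rho-\sigma_0+\pi^2\omega(r)/4$ is thus nonnegative and gives the bounds of section 4.2 uniformly in $R$. Along any sequence $R\to\infty$, a subsequence of the minimizers converges on compact intervals, uniformly and weakly in $H^1$. By lower semicontinuity the limit has $I\le\liminf M_R\le M$ along that subsequence. It is a minimizer of $I$, and hence the monopole of Theorem \ref{main}. Since this limit is unique, the whole family converges and $M_R\to M$.
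\end{proof}

\section{Remarks}

Theorem \ref{main} proves Pisarski's prediction for all $\xi,\lambda>0$, together with the dependence on the couplings observed in \cite{TWK}. Theorem \ref{zero} shows that the curves reported there for $\lambda=0$, $\xi>0$ and $\Phi(\infty)=1$ do not represent solutions of the boundary value problem. A likely reason is that a uniform grid of 50 divisions in $r/(1+r)$ has its last finite node at $r=49$, and cannot resolve logarithmic growth.

The tension can be written as $\sigma=n\,(\sqrt{\zeta^2+\xi^2/4}-\xi/2)$, which is the CS level times the mass of the lighter charged vector boson. This agrees with the known picture in which the instanton creates electric charge \cite{AHPS,Lee}. Theorem \ref{pair} realizes this tension in an exact solution of finite action.

Our uniqueness statements concern the ansatz (\ref{ansatz}) with real $\tau$ and $\Phi$. They do not cover fields without spherical symmetry, or the branch with imaginary asymptotic $\tau$ noted in \cite{Pis,TWK}. The pair of Theorem \ref{pair} is held in equilibrium by the symmetry of the sphere. The axially symmetric pair in flat space, proposed in \cite{TWK}, is not constructed here.

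\end{document}
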